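\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spl}{\mathrm{Spl}}

\begin{document}

\title[Congruence subgroup property]{A short proof of the congruence subgroup property for sets of valuations of positive Dirichlet density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be an absolutely almost simple simply connected group over a number field $K$ for which the Margulis--Platonov conjecture holds, and let $S$ be a set of valuations that includes the archimedean ones and whose nonarchimedean members are isotropic for $G$. A.S.~Rapinchuk recently showed that the congruence kernel $C^S(G)$ is trivial if the valuations in $S$ at which $G$ is an inner form have positive Dirichlet density. We give a short proof of this theorem. It rests on a counting argument which shows that splitting at finitely many well-chosen valuations {\it in} $S$ forces a torus to have strong approximation up to a bounded exponent. The proof uses neither generic tori nor the Nakayama--Tate theorem, and it assumes no earlier result on centrality. A supplementary argument shows that positive upper density of $S$ itself is enough.
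\end{abstract}

\maketitle

\section{Main Theorem}

Throughout, $K$ is a number field and $G$ is an absolutely almost simple simply connected algebraic $K$-group. We write $V^K$, $V^K_{\infty}$ and $V^K_f$ for the sets of all, of archimedean and of nonarchimedean valuations of $K$. For $V^K_{\infty} \subset S \subset V^K$, the {\it Congruence Subgroup Problem} asks for the congruence kernel $C^S(G)$, a profinite group that is trivial exactly when every finite index subgroup of the group $G(\mathcal{O}(S))$ of $S$-integral points contains a congruence subgroup (see \cite{Survey}). Let $\mathcal{A}$ be the finite set of $v \in V^K_f$ for which $G$ is $K_v$-anisotropic. Serre's conjecture \cite{Serre}, combined with the computation of the metaplectic kernel \cite{PR-Met}, predicts that $C^S(G) = \{1\}$ for every infinite $S$ disjoint from $\mathcal{A}$.

General results in this direction assume the Margulis--Platonov conjecture. Writing $G_V = \prod_{v \in V} G(K_v)$ for a finite set $V \subset V^K$, we can state it as follows.

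\begin{quote}
(MP) \ Every noncentral normal subgroup of $G(K)$ is the preimage of an open normal subgroup of $G_{\mathcal{A}}$ under the diagonal map.
\end{quote}

\noindent See \cite[Ch.~IX]{PlRa} for background. A proof of (MP) over all number fields has been announced in \cite{OAI}; we do not use it, and keep (MP) as a hypothesis.

Let $M/K$ be the minimal Galois extension over which $G$ is an inner form of the split group. Under (MP), G.~Prasad and A.S.~Rapinchuk confirmed the above prediction for cofinite $S$ \cite{PR-Met}, and then for $S$ containing all but finitely many members of a generalized arithmetic progression compatible with $M$ \cite{PR-CSP}. Exceptional sets of density zero were allowed by M.M.~Radhika and M.S.~Raghunathan \cite{RadRag} for inner type $\textsf{A}_n$, and by Rapinchuk and W.~Tralle \cite{RT} for all types. Building on \cite{RT} and on work of Y.~Cao and Y.~Wang \cite{CW}, Rapinchuk then obtained the theorem that we reprove here. In it, $\Spl(M/K)$ is the set of $v \in V^K_f$ that split completely in $M$, and $\mathfrak{d}_K$ is the Dirichlet density.

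\begin{thm}[{\cite[Theorem 1.1]{R}}]\label{T:Main}
Suppose that $G$ satisfies {\rm (MP)} over $K$, and let $V^K_{\infty} \subset S \subset V^K \setminus \mathcal{A}$. If $\mathfrak{d}_K(S \cap \Spl(M/K)) > 0$, then $C^S(G) = \{1\}$.
\end{thm}

As in \cite{PR-CSP} and \cite{R}, we approximate an element of $C^S(G)$ by a regular element $t \in G(K)$ and exploit the maximal torus $T$ that contains $t$. The difficulty is to choose $t$ so that the closure of $T(K)$ contains all $n$th powers of $S$-adeles of $T$, with $n$ independent of the accuracy of the approximation. In \cite{R} this is achieved by building many generic tori with linearly disjoint splitting fields, selecting one of them by inclusion--exclusion, and applying a uniform almost strong approximation theorem proved with Nakayama--Tate duality. That construction needs infinitely many valuations in $\Spl(M/K) \setminus S$, and the remaining case is taken from \cite{PR-CSP}, \cite{RT}.

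The new point here is Proposition \ref{P:Dens}. It yields one finite set $V \subset S$ such that {\it every} maximal torus that splits at $V$ has the required property. Conditions at valuations in $S$ do not interfere with the approximation (Lemma \ref{L:Approx}), so a single torus suffices and there are no cases to distinguish.

In \S\ref{S:Centr} we list the standard facts we use and give a direct proof of a condition for centrality. Proposition \ref{P:Dens} is derived in \S\ref{S:Dens} from Chebotarev's theorem and class field theory, and Theorem \ref{T:Main} follows in \S\ref{S:Proof}. The last section is not needed for Theorem \ref{T:Main}. There we remove the field $M$ from the hypothesis, which for outer forms appears to be new.

\section{A condition for centrality of the congruence kernel}\label{S:Centr}

In this section we assume (MP), and $S$ is an infinite set with $V^K_{\infty} \subset S \subset V^K \setminus \mathcal{A}$. Let $\mathbb{A}_S$ be the ring of adeles of $K$ without the components in $S$, and let $\Gamma = G(\mathcal{O}(S))$ for a fixed matrix realization of $G$. We use the following facts, all of which also enter the proof in \cite{R}.

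\begin{enumerate}[(a)]
\item The group $G$ is $K_v$-quasi-split for almost all $v$, and $G_{\mathcal{A}}$ is compact. For $v \in V^K_f \setminus \mathcal{A}$, every proper normal subgroup of $G(K_v)$ is central; in particular, $G(K_v)$ has no proper subgroups of finite index \cite[Theorems 6.7, 3.1, 7.1 and 7.6]{PlRa}.

\item (Strong approximation.) If $S' \subset V^K$ contains a valuation at which $G$ is isotropic, then $G(K)$ is dense in $G(\mathbb{A}_{S'})$ \cite[Theorem 7.12]{PlRa}.

\item (Triviality of the metaplectic kernel.) A topological central extension of $G(\mathbb{A}_S)$ by $\mathbb{R}/\mathbb{Z}$ that splits over the abstract group $G(K)$ splits topologically \cite[Main Theorem]{PR-Met}.\footnote{The cited theorem gives this for the finite set $S_1 = V^K_{\infty} \cup \{v_0\}$, where $v_0 \in S \cap V^K_f$. To pass to $S$, pull the extension back to $G(\mathbb{A}_{S_1})$ and restrict the splitting to the direct factor $G(\mathbb{A}_S)$.}
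\end{enumerate}

Let $\widehat{G}$ be the completion of $G(K)$ for the topology in which the finite index subgroups of $\Gamma$ form a base at the identity. It is locally compact and totally disconnected. By (b), the congruence completion is $G(\mathbb{A}_S)$, so $C = C^S(G)$ is defined by the exact sequence
\begin{equation}\tag{C}\label{E:C}
1 \to C \longrightarrow \widehat{G} \stackrel{\pi}{\longrightarrow} G(\mathbb{A}_S) \to 1
\end{equation}
(see \cite{Survey}). The map $\pi$ is the identity on $G(K)$. It is open, and it is closed because $C$ is compact. Using the decomposition $G(\mathbb{A}_S) = G_{\mathcal{A}} \times G(\mathbb{A}_{S \cup \mathcal{A}})$, we put
$$
E = \pi^{-1}(G_{\mathcal{A}}) \ \ \text{and} \ \ H = \pi^{-1}(G(\mathbb{A}_{S \cup \mathcal{A}})).
$$
These are closed normal subgroups with $EH = \widehat{G}$ and $E \cap H = C$, and $E$ is profinite. (If $\mathcal{A} = \varnothing$, then $E = C$ and $H = \widehat{G}$.) For a $K$-torus $T$, we write $\overline{T(K)}$ for the closure of $T(K)$ in $T(\mathbb{A}_S)$. For an abelian group $B$, we write $B^n$ for its subgroup of $n$th powers.

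\begin{thm}\label{T:Centr}
Suppose that for each $v \notin S \cup \mathcal{A}$ there are an integer $n \geq 1$, a finite set $V \subset V^K_f \setminus (\mathcal{A} \cup \{v\})$ and maximal $K_u$-tori $T_u$ of $G$ $(u \in V)$ such that
\begin{equation}\label{E:Power}
T(\mathbb{A}_S)^n \subset \overline{T(K)}
\end{equation}
for every maximal $K$-torus $T$ of $G$ that is $G(K_u)$-conjugate to $T_u$ for all $u \in V$. Then $C$ is central in $\widehat{G}$, and in fact trivial.
\end{thm}

This is a variant of \cite[Theorem 3.1(ii)]{PR-CSP}, where $V$ must be disjoint from $S$. The use of regular elements and of the action on conjugacy classes comes from Propositions 3.2 and 2.2 of that paper, the first of which is modeled on work of Raghunathan. We shorten the argument by taking limits of commuting pairs in $\widehat{G}$, and by working with $E$ in place of $C$.

\begin{lemma}\label{L:Approx}
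{\rm (1)} For any finite $V_1 \subset S \cap V^K_f$, the group $G(K)$ is dense in $\widehat{G} \times G_{V_1}$.

{\rm (2)} The closure in $\widehat{G}$ of any noncentral normal subgroup of $G(K)$ contains $H$.
\end{lemma}
\begin{proof}
(1): By (b) for $S' = S \setminus V_1$, the group $G(K)$ is dense in $G(\mathbb{A}_S) \times G_{V_1}$. Intersecting with the open subgroup $\prod_{v \notin S} G(\mathcal{O}_v) \times G_{V_1}$, we see that $\Gamma$ is dense in $G_{V_1}$. If $N \subset \Gamma$ has finite index, then its closure has finite index in $G_{V_1}$, and so equals $G_{V_1}$ by (a). Hence every coset $\gamma N$ with $\gamma \in G(K)$ is dense in $G_{V_1}$, which is our assertion.

(2): By (MP), such a subgroup has the form $G(K) \cap \Omega$, where $\Omega$ is the preimage of an open subgroup under the projection $\widehat{G} \to G_{\mathcal{A}}$. As $G(K)$ is dense in $\widehat{G}$, the closure is $\Omega$, and $\Omega \supset H$.
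\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Centr}]
The commuting pairs form a closed subset of $\widehat{G} \times \widehat{G}$, and $\mathrm{id} \times \pi$ is a closed map, being the quotient by a compact subgroup. So the set
$$
Y = \{ (x , \pi(y)) \ \vert \ x , y \in \widehat{G}, \ xy = yx \}
$$
is closed in $\widehat{G} \times G(\mathbb{A}_S)$.

\vskip1mm

{\it Step 1.} Fix $v \notin S \cup \mathcal{A}$, and let $n$, $V$ and $T_u$ be as in the statement. Choose any maximal $K_v$-torus $T_v$ of $G$ and an element $a \in T_v(K_v)$ of infinite order. We regard $G(K_v)$ as a subgroup of $G(\mathbb{A}_S)$, and claim that
\begin{equation}\label{E:Y}
(x , a^n) \in Y \ \ \text{for all} \ \ x \in E.
\end{equation}
Let $\Omega$ be an open neighborhood of $x$ in $\widehat{G}$, let $U_v$ be an open subgroup of $G(K_v)$, and put $U_u = G(K_u)$ for $u \in V$. For $u \in V \cup \{v\}$, consider
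$$
\mathcal{U}_u = \{ g s g^{-1} \ \vert \ g \in U_u, \ s \in T_u(K_u) \ \text{regular} \}.
$$
This set is open in $G(K_u)$, because $(g , s) \mapsto gsg^{-1}$ is a submersion wherever $s$ is regular. Its closure contains $1$, because the regular elements are dense in $T_u(K_u)$. Let $V_2 = (V \cup \{v\}) \setminus S$. The projection $p \colon \widehat{G} \to G_{V_2}$ is open, and $p(x) = 1$ since $V_2 \cap \mathcal{A} = \varnothing$. Therefore the open set $\Omega \cap p^{-1}(\prod_{u \in V_2} \mathcal{U}_u)$ is nonempty. Lemma \ref{L:Approx}(1) with $V_1 = V \cap S$ now provides $t \in G(K) \cap \Omega$ that lies in $\mathcal{U}_u$ for all $u \in V \cup \{v\}$.

The element $t$ is regular semisimple. The maximal $K$-torus $T = Z_G(t)^{\circ}$ is $G(K_u)$-conjugate to $T_u$ for $u \in V$, so it satisfies (\ref{E:Power}). Also $T = gT_vg^{-1}$ over $K_v$ for some $g \in U_v$, and hence $ga^ng^{-1} \in \overline{T(K)}$. Since $Y$ is closed and contains $\{t\} \times T(K)$, we get $(t , ga^ng^{-1}) \in Y$. As $\Omega$ and $U_v$ shrink, these points tend to $(x , a^n)$, which proves (\ref{E:Y}).

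\vskip1mm

{\it Step 2.} The set
$$
Z = \{ z \in G(\mathbb{A}_S) \ \vert \ E \times \{z\} \subset Y \} = \bigcap_{x \in E} \pi(Z_{\widehat{G}}(x))
$$
is a closed normal subgroup of $G(\mathbb{A}_S)$. For each $v \notin S \cup \mathcal{A}$ it contains a noncentral element of $G(K_v)$ by (\ref{E:Y}), hence all of $G(K_v)$ by (a). These groups generate a dense subgroup of $\pi(H)$, so $Z \supset \pi(H)$. Thus $H \subset C \cdot Z_{\widehat{G}}(x)$ for all $x \in E$, which means that every $H$-conjugate of $x$ is a $C$-conjugate of $x$.

Consequently, any open normal subgroup $D$ of $E$ is normal in $EH = \widehat{G}$. The kernel of the conjugation action of $\widehat{G}$ on the finite group $E/D$ is closed and meets $G(K)$ in a normal subgroup of finite index. By Lemma \ref{L:Approx}(2), it contains $H$. So $[H , E] \subset D$ for all $D$, that is, $H$ and $E$ commute. Hence $C = E \cap H$ is central in $EH = \widehat{G}$.

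\vskip1mm

{\it Step 3.} The rest is standard. Let $\chi \colon C \to \mathbb{R}/\mathbb{Z}$ be a continuous character. The push-out of (\ref{E:C}) by $\chi$ is a central extension that splits over $G(K)$. By (c) it splits, so $\chi$ extends to a continuous character of $\widehat{G}$. The latter vanishes on the noncentral normal subgroup $[G(K) , G(K)]$ of $G(K)$, and therefore on $H \supset C$ by Lemma \ref{L:Approx}(2). Thus $\chi = 0$, and $C = \{1\}$.
\end{proof}

\section{On Dirichlet density}\label{S:Dens}

Let $\bar{\mathfrak{d}}_K$ be the upper Dirichlet density, defined by taking the upper limit in the definition of $\mathfrak{d}_K$. For a finite extension $F/K$, let $\mathbb{I}_{F,S}$ be the group of ideles of $F$ without the components above $S$, and let $\overline{F^{\times}}$ be the closure of $F^{\times}$ in it.

\begin{prop}\label{P:Dens}
Let $V^K_{\infty} \subset S \subset V^K$, let $S_0 \subset S \cap V^K_f$ satisfy $\bar{\mathfrak{d}}_K(S_0) > 0$, and let $d \geq 1$. Then there exist a finite set $V \subset S_0$ and an integer $e \geq 1$ such that
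$$
(\mathbb{I}_{F,S})^e \subset \overline{F^{\times}}
$$
for every extension $F/K$ of degree $\leq d$ that has a $K$-embedding into $K_u$ for each $u \in V$.
\end{prop}
\begin{proof}
For a finite Galois extension $L/K$, let $\Sigma_L \subset \Gal(L/K)$ be the union of the Frobenius classes of those $u \in S_0$ that are unramified in $L$. Put
$$
\mu_L = \frac{\vert \Sigma_L \vert}{[L : K]} \ \ \text{and} \ \ \mu = \inf_L \mu_L.
$$
By Chebotarev's theorem \cite[Ch.~VII, \S13]{Neu}, the valuations with Frobenius class in $\Sigma_L$ have density $\mu_L$. Hence $\mu \geq \bar{\mathfrak{d}}_K(S_0) > 0$, and we can fix $L$ with
$$
\varepsilon := \mu - (1 - d^{-1}) \mu_L > 0.
$$
Let $V \subset S_0$ be a finite set of valuations, unramified in $L$, whose Frobenius classes cover $\Sigma_L$. We will show that $V$ and $e = \lfloor \varepsilon^{-1} \rfloor !$ are as required.

Let $F$ be as in the statement, and let $R/F$ be a finite Galois extension in which all valuations of $F$ above $S_0$ split completely. We claim that
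\begin{equation}\label{E:Degree}
[R : F] \leq \varepsilon^{-1}.
\end{equation}
Take a finite Galois extension $L'/K$ containing $L$ and $R$. Let $X_F$ and $X_R$ be the unions of the conjugates in $\Gal(L'/K)$ of the subgroups $\Gal(L'/F)$ and $\Gal(L'/R)$, respectively. We count the elements of $\Sigma_{L'}$ outside and inside $X_F$.

Any $\sigma \in \Sigma_L$ extends to an element $\tau$ of a decomposition group of $L'/K$ above some $u \in V$. Since $F$ embeds in $K_u$, this group fixes some conjugate $F'$ of $F$ pointwise. Then the coset $\tau \, \Gal(L'/LF')$ consists of extensions of $\sigma$ and lies in $X_F$. As $[LF' : L] \leq d$, at least the fraction $d^{-1}$ of all extensions of $\sigma$ to $L'$ lie in $X_F$. Every element of $\Sigma_{L'}$ extends an element of $\Sigma_L$, so
$$
\vert \Sigma_{L'} \setminus X_F \vert \leq (1 - d^{-1}) \mu_L \cdot [L' : K].
$$
Next, by the splitting assumption, an element of $\Sigma_{L'}$ that is trivial on $F$ is trivial on $R$. Since $\Sigma_{L'}$ is invariant under conjugation, $\Sigma_{L'} \cap X_F \subset X_R$. The subgroup $\Gal(L'/R)$ is normalized by $\Gal(L'/F)$, so it has at most $[F : K]$ conjugates, and
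$$
\vert \Sigma_{L'} \cap X_F \vert \leq [F : K] \cdot [L' : R] = [R : F]^{-1} \cdot [L' : K].
$$
Adding the two estimates gives $\mu \leq \mu_{L'} \leq (1 - d^{-1})\mu_L + [R : F]^{-1}$, which is (\ref{E:Degree}).

We conclude by class field theory, as in \cite[\S3]{RT}. Let $B$ be an open subgroup of $\mathbb{I}_{F,S}$ containing $F^{\times}$. Its preimage in the full idele group is open and contains $F^{\times}$, so it has finite index. By the Existence Theorem \cite[Ch.~VI, \S6]{Neu}, this preimage has a class field $R/F$, of degree $[\mathbb{I}_{F,S} : B]$. It contains $F_w^{\times}$ for all $w$ above $S$, so these $w$ split completely in $R$. By (\ref{E:Degree}), the index of $B$ divides $e$, and hence $(\mathbb{I}_{F,S})^e \subset B$. Finally, open subgroups form a base at the identity of $\mathbb{I}_{F,S}$ because $S \supset V^K_{\infty}$, so $\overline{F^{\times}}$ is the intersection of all such $B$.
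\end{proof}

\section{Proof of the Main Theorem}\label{S:Proof}

Let $S_0$ be the set of $u \in S \cap V^K_f$ for which $G$ is $K_u$-split. A quasi-split inner form is split, so by (a) the set $S_0$ contains all but finitely many elements of $S \cap \Spl(M/K)$. Thus $\bar{\mathfrak{d}}_K(S_0) > 0$. Let $d$ be the order of the automorphism group of the root system of $G$, and take $V \subset S_0$ and $e$ from Proposition \ref{P:Dens}. For $u \in V$, let $T_u$ be a $K_u$-split maximal torus of $G$. We check the hypothesis of Theorem \ref{T:Centr} with these data and $n = de$, the same for all $v$.

Let $T$ be a maximal $K$-torus of $G$ that splits over $K_u$ for all $u \in V$, and let $P$ be its minimal splitting field. Then $P$ embeds in $K_u$ for $u \in V$, and $[P : K]$ divides $d$ because $\Gal(P/K)$ acts faithfully on the roots. Since $T$ is a product of copies of $\mathbb{G}_m$ over $P$, Proposition \ref{P:Dens} shows that for any $b \in T(\mathbb{A}_S)$, the element $b^e$ lies in the closure of $T(P)$ in $T(\mathbb{A}_S \otimes_K P)$. The norm map
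$$
T(\mathbb{A}_S \otimes_K P) \longrightarrow T(\mathbb{A}_S), \ \ \ y \mapsto \prod_{\sigma \in \Gal(P/K)} \sigma(y),
$$
is continuous, takes $T(P)$ into $T(K)$, and takes $b^e$ to $b^{e[P : K]}$. Hence $b^{de} \in \overline{T(K)}$. This is (\ref{E:Power}), and Theorem \ref{T:Centr} gives $C^S(G) = \{1\}$. \hfill $\Box$

\section{On outer forms}\label{S:Outer}

For an outer form, Theorem \ref{T:Main} says nothing about sets $S$ that avoid $\Spl(M/K)$. Our method covers these too, if we replace the splitting field of $T$ by the field of definition of one root and quote one more result.

\begin{thm}\label{T:Outer}
Suppose that $G$ satisfies {\rm (MP)} over $K$, and let $V^K_{\infty} \subset S \subset V^K \setminus \mathcal{A}$. If $\bar{\mathfrak{d}}_K(S \cap V^K_f) > 0$, then $C^S(G) = \{1\}$.
\end{thm}

The additional result is the existence of generic tori \cite[Theorem 3.1]{PR-WC}. Let $c$ be the number of conjugacy classes in the Weyl group of $G$, and let $V' \subset V^K_f$ consist of $c$ valuations at which $G$ splits. Then there are maximal $K_u$-tori $T_u$ $(u \in V')$ with the following property: if a maximal $K$-torus $T$ of $G$ is $G(K_u)$-conjugate to $T_u$ for all $u \in V'$, then the image of $\Gal(\overline{K}/K)$ in the automorphism group of the root system of $(G , T)$ contains the Weyl group.

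\begin{proof}[Proof of Theorem \ref{T:Outer}]
Let $S_0$ be the set of $u \in S \cap V^K_f$ at which $G$ is quasi-split, so that $\bar{\mathfrak{d}}_K(S_0) > 0$ by (a). Let $d$ be the number of long roots of $G$ (all roots count as long if there is only one length), and take $V$ and $e$ from Proposition \ref{P:Dens}. For $u \in V$, let $T_u$ be a maximal $K_u$-torus of a Borel $K_u$-subgroup. The group $G$ splits at almost all valuations in the infinite set $\Spl(M/K)$. So, given $v \notin S \cup \mathcal{A}$, we can choose $V'$ and $T_u$ $(u \in V')$ as above with $V'$ disjoint from $V \cup \{v\}$. We check the hypothesis of Theorem \ref{T:Centr} for the set $V \cup V'$.

Let $T$ be a maximal $K$-torus that is $G(K_u)$-conjugate to $T_u$ for all $u \in V \cup V'$. Then the set $\Psi$ of long roots of $(G , T)$ is a single Galois orbit. Fix $\alpha \in \Psi$ and let $F$ be its field of definition, so that $[F : K] = d$. For $u \in V$, the torus $T$ lies in a Borel $K_u$-subgroup. The corresponding highest root belongs to $\Psi$ and is defined over $K_u$, so $F$ embeds in $K_u$. Therefore $(\mathbb{I}_{F,S})^e \subset \overline{F^{\times}}$.

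The root $\alpha$ and the coroot $\alpha^{\vee}$ induce $K$-homomorphisms
$$
T \stackrel{\varphi}{\longrightarrow} \mathrm{R}_{F/K}(\mathbb{G}_m) \stackrel{\psi}{\longrightarrow} T \ \ \ \text{with} \ \ \ \psi(\varphi(b)) = \prod_{\beta \in \Psi} \beta^{\vee}(\beta(b)).
$$
On the cocharacter lattice, $\psi \circ \varphi$ is the map $\lambda \mapsto \sum_{\beta \in \Psi} \langle \beta , \lambda \rangle \beta^{\vee}$. This map has trace $2d$ and commutes with the Weyl group, whose reflection representation is absolutely irreducible. It is therefore multiplication by the positive integer $m = 2d/\dim T$. For $b \in T(\mathbb{A}_S)$ we obtain
$$
b^{me} = \psi(\varphi(b)^e) \in \psi(\overline{F^{\times}}) \subset \overline{T(K)}.
$$
So (\ref{E:Power}) holds with $n = me$, and Theorem \ref{T:Centr} applies.
\end{proof}

\end{document}
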